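# A short proof that relations compose exactly in elementary existential fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu proved that a fibration $p$ with finite products is elementary existential if and only if its virtual double category of relations $\mathbb{B}\mathrm{il}(p)$ is a cartesian equipment. We give a short proof from the definitions, for arbitrary fibres and including the 2-categorical form of the theorem. The proof also shows that the hypothesis "cartesian" is redundant, and that $p$ is elementary if and only if $\mathbb{B}\mathrm{il}(p)$ has units.

## 1. Results and previous work

Throughout, $p\colon\mathcal E\to\mathcal B$ is a *cartesian fibration*: the base and the fibres have finite products, and reindexing preserves them. The fibres need not be preorders, and $p$ need not be split. The other definitions are recalled in §2.

**Theorem A.** *The following are equivalent.*

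- (a) *$p$ is elementary existential.*
- (b) *$\mathbb{B}\mathrm{il}(p)$ is a cartesian equipment.*
- (c) *Every path of loose arrows in $\mathbb{B}\mathrm{il}(p)$, empty or not, has a composite.*

*Moreover, $p$ is elementary if and only if $\mathbb{B}\mathrm{il}(p)$ has units.*

**Theorem B.** *The construction $\mathbb{B}\mathrm{il}$ gives a pullback of 2-categories*

$$
\begin{array}{ccc}
\{\text{elementary existential fibrations}\}&\longrightarrow&\{\text{cartesian equipments}\}\\
\downarrow&&\downarrow\\
\{\text{cartesian fibrations}\}&\longrightarrow&\{\text{cartesian virtual double categories with restrictions}\}.
\end{array}
$$

**Previous work.** The equivalence (a)⇔(b) and its functorial form, Theorem B, are the main theorem of Nasu [N, Theorems 3.14 and 3.17]. Shulman [S] and Lawler [L] had earlier constructed equipments from fibrations under stronger hypotheses. I know of no proof of the equivalence other than Nasu's.

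For (a)⇒(b), that proof makes four separate calculations: for units, for composites, and for the compatibility of each with products. For (b)⇒(a), it uses the calculus of Beck–Chevalley squares in cartesian equipments, partly from [HN]. Its hardest step is Frobenius reciprocity along diagonals. This takes a reduction to a special case, the construction of a retraction, and the construction of a retraction of that retraction. The argument needs units, composites and products together [N, Remark 3.19].

**What is new.** Here the forward direction follows from one property of arrows, which implies the universal property of a composite and is closed under products. The converse follows from one lemma, whose proof consists of four identities, each checked at reflexivity. That lemma gives Beck–Chevalley and Frobenius together, for both equality and the quantifier. We use no lemma of [N] or [HN], and no theory of equipments.

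The implications (c)⇒(a) and "units imply elementary" appear to be new. We also show in §6 that composites of nonempty paths alone do not imply that $p$ is existential. Nasu's separate description of the image of $\mathbb{B}\mathrm{il}$ is not treated here.

**Borrowed ideas.** Expressing Beck–Chevalley and Frobenius as stability of cocartesian arrows is standard; see [H]. Emmenegger, Pasquali and Rosolini [EPR] characterise elementary fibrations using transport. Lemma 2 is a strict form of Paulin-Mohring's based path induction [U, §1.12]. Its proof uses groupoid laws like those in [HS, H], but derives them from the universal property of a loose unit.

## 2. Definitions and notation

### Elements

We compute with generalised elements of the total category $\mathcal E$. At a *stage* $T\in\mathcal E$, an element $x$ of $X\in\mathcal B$ is an arrow $pT\to X$. For $A$ over $X$, put
$$A(x)=\{a\colon T\to A\mid pa=x\}.$$
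Composing with cartesian lifts and product projections gives bijections, natural in $T$,
$$(u^*C)(x)\cong C(ux),\qquad (A\wedge P)(x)\cong A(x)\times P(x),\qquad \top(x)\cong 1.\tag{1}$$
The first is the definition of a cartesian lift. The others hold because $A(x)\cong\mathcal E_{pT}(T,x^*A)$ and $x^*$ preserves finite products.

By the Yoneda lemma, an arrow $A\to C$ over $u\colon X\to Y$ is the same as a *family* of functions $A(x)\to C(ux)$, natural in the stage. We write
$$[A(x)\to C(ux)]_x$$
for the set of these families. Composition, pairing and substitution of terms for variables preserve naturality, so all our formulas define arrows of $\mathcal E$.

We treat (1) as identifications, and name an object by its sets of elements, as in $D(x,fk)\times P(x,k)$. Reindexing an arrow is then substitution. The canonical isomorphisms $u^*v^*C\cong(vu)^*C$ and $u^*(A\wedge P)\cong u^*A\wedge u^*P$ become identities, because they are defined by commuting with the lifts and projections.

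### Elementary and existential fibrations

Say that $p$ has *sums along* $u\colon X\to Y$ if each functor $(u\times J)^*$, for $J\in\mathcal B$, has a left adjoint $\Sigma_J$, and the canonical maps
$$\Sigma_K(X\times f)^*A\to(Y\times f)^*\Sigma_JA\qquad\text{(Beck–Chevalley)},$$
$$\Sigma_J\big(A\wedge(u\times J)^*P\big)\to\Sigma_JA\wedge P\qquad\text{(Frobenius)}$$
are invertible for all $A$, $P$ and $f\colon K\to J$. If $\eta$ is the adjunction unit at $A$, these maps are the transposes of $(X\times f)^*\eta$ and of $\eta\wedge1$.

The fibration is *elementary* if it has sums along every diagonal $I\to I\times I$. It is *existential* if it has sums along every $I\to1$. These are the definitions of [N].

A family $\eta\colon A(x)\to S(ux)$ is *cocartesian* if precomposition with it gives a bijection
$$[S(y)\to Q(y)]_y\cong[A(x)\to Q(ux)]_x$$
for all $Q$. This says that $\eta$ is a universal arrow from $A$ to $u^*$.

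**Lemma 1.** *The fibration has sums along $u$ if and only if, for every $J$ and every $A$ over $X\times J$, there are $S$ over $Y\times J$ and $\eta\colon A(x,j)\to S(ux,j)$ with the following property. For all $f\colon K\to J$ and all $P,Q$ over $Y\times K$, precomposition with $\eta\times1$ is a bijection*
$$[S(y,fk)\times P(y,k)\to Q(y,k)]_{y,k}\;\cong\;[A(x,fk)\times P(ux,k)\to Q(ux,k)]_{x,k}.\tag{2}$$

*Proof.* For $f=\mathrm{id}$ and $P=\top$, condition (2) says that the left adjoints exist, with units $\eta$. Given this, a family is cocartesian exactly when its transpose is invertible. Hence the case $P=\top$ is Beck–Chevalley, and the case $f=\mathrm{id}$ is Frobenius.

Conversely, Beck–Chevalley says that $\eta$ stays cocartesian when $fk$ is substituted for $j$. Frobenius, applied to this new cocartesian family, gives (2). ∎

### Relations

The objects and tight arrows of $\mathbb{B}\mathrm{il}(p)$ are those of $\mathcal B$. A loose arrow $I\nrightarrow J$ is an object over $I\times J$. A cell with top path $\vec A=(A_1,\dots,A_n)$, sides $s,t$ and bottom $C$ is a family
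$$A_1(x_0,x_1)\times\dots\times A_n(x_{n-1},x_n)\to C(sx_0,tx_n).$$
For $n=0$ this means $1\to C(sx_0,tx_0)$. Cells compose by substitution of functions. Under (1), this is [N, Definition 3.1]. The restriction of $C$ along $s,t$ is $C(sx,ty)$, so restrictions always exist.

A cell $\eta\colon\vec A\Rightarrow S$ with identity sides is *composing*, and $S$ is a *composite* of $\vec A$, if the following holds [CS]. For all adjacent paths $\vec L,\vec R$, and all sides and bottoms, precomposition with $\eta$ is a bijection
$$\{\text{cells with top }\vec L,S,\vec R\}\;\cong\;\{\text{cells with top }\vec L,\vec A,\vec R\}.\tag{3}$$
A composite of an empty path is a *unit*. Taking $\vec L,\vec R$ empty shows that a composing cell is cocartesian over $(x_0,\dots,x_n)\mapsto(x_0,x_n)$. In particular, it is unique up to an isomorphism of $S$.

An *equipment* is a virtual double category with all restrictions and composites. Equipments form a 2-category, with the functors preserving this structure and all tight transformations. An equipment $\mathbb X$ is *cartesian* if $\mathbb X\to\mathbb X\times\mathbb X$ and $\mathbb X\to1$ have right adjoints in this 2-category. Thus (b)⇒(c) holds by definition.

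## 3. From sums to composites: (a)⇒(b)

Call $\eta\colon A(x)\to S(ux)$ *strong* if, for all $K$ and all $P,Q$ over $Y\times K$, it induces a bijection
$$[S(y)\times P(y,k)\to Q(y,k)]_{y,k}\;\cong\;[A(x)\times P(ux,k)\to Q(ux,k)]_{x,k}.\tag{4}$$
Every $\eta$ in Lemma 1 is strong as an arrow over $u\times J$: apply (2) to the projection $f\colon J\times K\to J$.

**Strong cells are composing.** Let $\eta\colon\vec A\Rightarrow S$ be strong. In (4), let $y$ be the two endpoint variables of $S$, and let $k$ be the remaining variables of $\vec L$ and $\vec R$. Let $P$ be the product of the members of $\vec L$ and $\vec R$, and let $Q$ be the bottom with the sides substituted. Then (4) is (3).

**Every path has a strong cell.** For the empty path at $I$, take the sum of $\top$ along $I\to I\times I$. This uses only that $p$ is elementary. For a path through $I_0,\dots,I_n$ with $n\ge1$, take the sum of $\prod_iA_i(x_{i-1},x_i)$ along $I_1\times\dots\times I_{n-1}\to1$, with $J=I_0\times I_n$. So $\mathbb X=\mathbb{B}\mathrm{il}(p)$ is an equipment.

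**Products of strong families are strong.** Let $\eta\colon A(x)\to S(ux)$ and $\eta'\colon A'(x')\to S'(u'x')$ be strong. Apply (4) for $\eta$ with parameters $(y',k)$, and then for $\eta'$ with parameters $(x,k)$:
$$
\begin{aligned}
&[S(y)\times S'(y')\times P(y,y',k)\to Q(y,y',k)]_{y,y',k}\\
\cong{}&[A(x)\times S'(y')\times P(ux,y',k)\to Q(ux,y',k)]_{x,y',k}\\
\cong{}&[A(x)\times A'(x')\times P(ux,u'x',k)\to Q(ux,u'x',k)]_{x,x',k}.
\end{aligned}
$$
The composite bijection is precomposition with $\eta\times\eta'\times1$, as required.

**The equipment is cartesian.** Define $\boxtimes\colon\mathbb X\times\mathbb X\to\mathbb X$ by taking products of objects, tight arrows and families, with
$$(A\boxtimes A')\big((x,x'),(y,y')\big)=A(x,y)\times A'(x',y').$$
Via the projections, a cell into $A\boxtimes A'$ is exactly a pair of cells into $A$ and $A'$ with the same top. So $\boxtimes$ is right adjoint to the diagonal. Likewise, $\top\colon1\nrightarrow1$ receives exactly one cell from each path, and so gives a right adjoint to $\mathbb X\to1$.

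Both right adjoints preserve restrictions, since these are substitutions. To check that they preserve composites, it suffices to test one composing cell for each path. For $\boxtimes$, take a pair of strong cells; their product is strong, hence composing. For the other adjoint, each cell $\top,\dots,\top\Rightarrow\top$ on the object $1$ is an isomorphism in $\mathcal E$, hence strong. ∎

## 4. From composites to sums: (c)⇒(a)

A unit on $I$ consists of $D\colon I\nrightarrow I$ and a composing cell $r\colon 1\to D(x,x)$. We also write $r$ for its value at any $x$.

**Lemma 2.** *Let $(D,r)$ be a unit on $I$. For all $f\colon K\to I$ and all $P,Q$ over $I\times K$, the map $h\mapsto h(r,-)$ is a bijection*
$$[D(x,fk)\times P(x,k)\to Q(x,k)]_{x,k}\;\cong\;[P(fk,k)\to Q(fk,k)]_k.$$

*Proof.* Use (3) with $\vec L$ empty and $\vec R$ of length $0$ or $1$. It says that evaluation at $r$ gives bijections
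$$[D(x,y)\to C(x,y)]_{x,y}\cong[1\to C(x,x)]_x,\tag{U0}$$
$$[D(x,y)\times R(y,l)\to C(x,l)]_{x,y,l}\cong[R(x,l)\to C(x,l)]_{x,l}.\tag{U1}$$
By (U0) there is a family $D(x,y)\to D(y,x)$, written $d\mapsto d^{-1}$, with $r^{-1}=r$. By (U1), each of $R=D,P,Q$ has a *transport*
$$D(x,y)\times R(y,l)\to R(x,l),\qquad(d,a)\mapsto d\cdot a,\qquad\text{with }r\cdot a=a.$$

Let $h\colon D(x,fk)\times P(x,k)\to Q(x,k)$ be any family. For $d\in D(x,y)$ we have
$$
\begin{array}{lll}
\text{(i)}&d\cdot r=d&\text{in }D(x,y),\\
\text{(ii)}&d\cdot d^{-1}=r&\text{in }D(x,x),\\
\text{(iii)}&d\cdot(e\cdot a)=(d\cdot e)\cdot a&\text{in }P(x,k),\ \text{ for }(e,a)\in D(y,z)\times P(z,k),\\
\text{(iv)}&h(d\cdot e,\,d\cdot a)=d\cdot h(e,a)&\text{in }Q(x,k),\ \text{ for }(e,a)\in D(y,fk)\times P(y,k).
\end{array}
$$
Indeed, in each line the two sides agree at $d=r$. So (i) and (ii) follow from (U0), (iii) from (U1) with $l=(z,k)$, and (iv) from (U1) with $l=k$.

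Now let $d\in D(x,fk)$ and $a\in P(x,k)$. By (ii) and (iii), $a=d\cdot(d^{-1}\cdot a)$. Then (i) and (iv) give
$$h(d,a)=h\big(d\cdot r,\;d\cdot(d^{-1}\cdot a)\big)=d\cdot h(r,\,d^{-1}\cdot a).$$
So $h$ is determined by $h(r,-)$. Conversely, given $g\colon P(fk,k)\to Q(fk,k)$, the family $h(d,a)=d\cdot g(d^{-1}\cdot a)$ satisfies $h(r,-)=g$. ∎

**If units exist, then $p$ is elementary.** Given $A$ over $I\times J$, put
$$S(x,y,j)=D(x,y)\times A(y,j),\qquad\eta(a)=(r,a).\tag{5}$$
Condition (2) asks that evaluation at $r$ be a bijection
$$[D(x,y)\times A(y,fk)\times P(x,y,k)\to Q(x,y,k)]_{x,y,k}\cong[A(y,fk)\times P(y,y,k)\to Q(y,y,k)]_{y,k}.$$
This is Lemma 2 for the projection $(y,k)\mapsto y$.

**If binary composites also exist, then $p$ is existential.** Given $A$ over $I\times J$, let
$$\eta\colon A(x,j)\to S(j)\tag{6}$$
be the composing cell of the path formed by $\top\colon1\nrightarrow I$ and $A\colon I\nrightarrow J$. Let $f\colon K\to J$, let $P,Q$ lie over $K$, and let $(D,r)$ be the unit on $J$. Consider the square
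$$
\begin{array}{ccc}
{[S(j)\times D(j,fk)\times P(k)\to Q(k)]_{j,k}}&\longrightarrow&{[A(x,j)\times D(j,fk)\times P(k)\to Q(k)]_{x,j,k}}\\
\downarrow&&\downarrow\\
{[S(fk)\times P(k)\to Q(k)]_k}&\longrightarrow&{[A(x,fk)\times P(k)\to Q(k)]_{x,k}}.
\end{array}
$$
The horizontal maps precompose with $\eta$, and the vertical maps evaluate at $r$. The square commutes, since both routes send $h$ to $(a,b)\mapsto h(\eta a,r,b)$.

The vertical maps are bijections by Lemma 2, with parameters $k$ and $(x,k)$ respectively. The top map is a bijection by (3), with $\vec L$ empty and $\vec R$ the single loose arrow $D(j,fk)\times P(k)\colon J\nrightarrow K$. Hence the bottom map is a bijection. This is condition (2) for $I\to1$.

Together with §3, this proves Theorem A. ∎

## 5. Proof of Theorem B

A morphism $F\colon p\to p'$ of cartesian fibrations preserves cartesian arrows and finite products. The functor $\mathbb{B}\mathrm{il}(F)$ applies $F$ to loose arrows and cells, viewed as objects and arrows of $\mathcal E$. As in [N], we suppress the isomorphisms $F(I\times J)\cong FI\times FJ$.

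Suppose $p$ and $p'$ are elementary existential. Then $F$ is a morphism of such fibrations when it *preserves sums*: the comparisons $\Sigma FA\to F\Sigma A$ are invertible. Equivalently, $F$ preserves cocartesian arrows over the maps $I\times J\to I\times I\times J$ and $I\times J\to J$. It suffices to test one such arrow for each $A$ and each of these maps.

The vertical arrows in Theorem B are inclusions that are full on 2-cells. So we must show that an object or 1-cell at the lower left lies in the upper left exactly when its image lies in the upper right. For objects this is Theorem A. For 1-cells it says that $F$ preserves sums if and only if $\mathbb{B}\mathrm{il}(F)$ preserves composites.

Suppose $F$ preserves sums. In both equipments, composing cells exist and are cocartesian. By uniqueness of cocartesian arrows, they are exactly the cocartesian cells with identity sides. These lie over diagonals or projections, so $F$ preserves them.

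Conversely, suppose $\mathbb{B}\mathrm{il}(F)$ preserves composites. Then $(FD,Fr)$ is a unit whenever $(D,r)$ is, and $F$ sends (5) to $a\mapsto(Fr,a)$, which is (5) for $FA$. It also sends the composing cell (6) for $A$ to one for $FA$. By §4, all these arrows are cocartesian. So $F$ preserves sums. ∎

## 6. Units cannot be omitted

The following example is not needed above. It shows that the last sentence of Theorem A has no analogue for existential fibrations.

**Proposition.** *There is a cartesian fibration $p$ that is not existential, although every nonempty path in $\mathbb{B}\mathrm{il}(p)$ has a composite and $\boxtimes$ preserves these composites.*

*Proof.* Take $\mathcal B=\mathbf{FinSet}^{\mathrm{op}}$. The fibre over $V$ is the poset of directed graphs on $V$ without loops or 2-cycles, ordered by reverse inclusion, with a bottom element $\bot$ adjoined. Meets are unions and reindexing is direct image. The result is $\bot$ whenever an input is $\bot$ or a loop or 2-cycle appears. Having a loop or 2-cycle persists under unions and images, so this is a cartesian fibration.

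For $A$ on $U\sqcup V$, let $S$ be the induced graph on $V$, with $S=\bot$ if $A=\bot$. For $P,Q$ on $V\sqcup W$ we have
$$A\wedge P\le Q\iff S\wedge P\le Q,$$
because an edge meeting $U$ is neither an edge of $Q$ nor the reverse of an edge of $P$. So $A\to S$ is strong, and the arguments of §3 give the claims about composites.

Now take $A=\{y\to x\to z\}$ and $U=\{x\}$, so that $S=\top$. Identifying $y$ with $z$ sends $S$ to $\top$. It sends $A$ to $\bot$, whose sum is $\bot$. So Beck–Chevalley fails. ∎
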